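# On Kernelization for Min SAT over Finite Boolean Constraint Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance of Min SAT(Γ), also called Boolean MinCSP(Γ), consists of constraints from a fixed finite set Γ of Boolean relations and an integer $k$. The question is whether some assignment violates at most $k$ constraints. It is known for which Γ this is fixed-parameter tractable in $k$, but the corresponding classification for polynomial kernels was left open.

Small changes to Γ can decide the matter. An implication may share a constraint with a negative unit clause, yet letting it share one with a negative 2-clause rules out polynomial kernels. We classify all finite Γ. Apart from trivial cases, deterministic polynomial kernels exist for three explicit families of languages, and for no others unless NP ⊆ coNP/poly. We also classify the weighted problem.

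## 1 Introduction

Let Γ be a finite set of nonempty Boolean relations. In Min SAT(Γ) the input is a multiset of constraints $R(x_1,\dots,x_r)$ with $R\in\Gamma$ and an integer $k$. We ask for an assignment that violates at most $k$ constraints, and the parameter is $k$. Suitable choices of Γ give Vertex Cover, $d$-Hitting Set, Edge Bipartization, Almost 2-SAT, $\ell$-Chain SAT and Coupled Min-Cut.

Khanna et al. [14] showed that each of these problems is in P or NP-complete. Kim, Kratsch, Pilipczuk and Wahlström [15] determined which are fixed-parameter tractable. Polynomial kernels are known for particular languages, notably for Almost 2-SAT [20, 17]. Kim et al. raise the question of a kernelization dichotomy [15, Section 1.2]. They report no significant obstacle in the Boolean case but leave it open, and we know of no later solution.

**Our results.** Consider the languages

$$\Gamma_1=\{(x=1),\ \neg(p\wedge q),\ \neg p\wedge(a\to b)\},\qquad \Gamma_2=\{(x=1),\ \neg(p\wedge q)\wedge(a\to b)\}.$$

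Both problems are NP-hard and fixed-parameter tractable. We show that the first has a polynomial kernel and that the second has none unless NP ⊆ coNP/poly.

For the general statement, write $x_A=0$ if all coordinates of $x$ in $A$ are 0, and define $x_B=1$ likewise. A set $N$ of tuples is *down-closed* if $x\le y\in N$ implies $x\in N$. A relation $R$ is

- a *junction* if there are disjunctions of literals $C_1,\dots,C_q$ such that $x\in R$ exactly when $x$ satisfies at most one of them;
- a *0-gate* if it has the form "if $x_B=1$ then $x\in N$, else $x_A=0$" with $N$ down-closed;
- a *0-source* if it has the form "$x_B=1$ and $x\in N$" with $N$ down-closed.

The sets $A$ and $B$ may overlap or be empty. Exchanging 0 and 1 gives *1-gates* and *1-sources*. A relation is *0-valid* (*1-valid*) if it contains the all-zero (all-one) tuple, and a language is so if all its relations are.

**Theorem 1.** *Min SAT(Γ) has a deterministic polynomial kernelization in each of these cases:*

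1. *Γ is 0-valid or 1-valid.*
2. *Every relation of Γ is a junction.*
3. *Every relation of Γ is a 0-gate or a 0-source.*
4. *Every relation of Γ is a 1-gate or a 1-source.*

*In all other cases it has no polynomial compression unless NP ⊆ coNP/poly.*

Our starting point is the classification by Hols and Kratsch [11] of Edge Dominating Set under modulators to small components. Their obstruction is the *control pair*. A component offers a saving, but only when its control vertices see a prescribed state of the modulator. Without control pairs, few components matter, and these can be marked.

We let constraints play the role of components. The saving is that a constraint, once violated in one of its clauses, may violate another for free. The transfer has one difficulty. A control vertex in [11] reads the whole address of one of $t$ composed instances, whereas a constraint has bounded arity. We therefore use control pairs repeatedly, turning selectors for short addresses into selectors for longer ones, at a total cost of $t^{o(1)}$.

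**Related work.** Kernelization dichotomies exist for Min Ones [19] and for Max Ones and Exact Ones [18], where the parameter counts true variables. Our decoders resemble the selection formulas of [19], and they address by rows and columns as in [6]. Min SAT has also been classified by fixed-parameter approximability [3], by detection of essential constraints [12], and by compression in the number of variables [13]. Our upper bound extends the closest-cut and representative-set method of Kratsch and Wahlström [20].

**Organization.** Section 2 fixes notation. Section 3 treats $\Gamma_2$ and $\Gamma_1$ with tools that Section 4 reuses for Theorem 1. Section 5 adds weights. Section 6 proves a marking proposition, and Section 7 lists open questions.

## 2 Preliminaries

Variables may repeat within a constraint. A relation is *bijunctive* if it is a conjunction of clauses with at most two literals. It is *IHS-B−* if it is a conjunction of positive unit clauses, implications and negative clauses; *IHS-B+* is the dual notion. A language has one of these properties if all its relations do.

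We write $R^\circ$ for $R$ without its constant coordinates. An *arc* of $R$ is a valid implication $a\to b$ between distinct nonconstant coordinates. The *cost function* $f$ of $R$ is 0 on $R$ and 1 elsewhere. It is *submodular* if always $f(x\wedge y)+f(x\vee y)\le f(x)+f(y)$.

Case 1 of Theorem 1 is trivial, so **from now on Γ is neither 0-valid nor 1-valid.**

**Gadgets.** We may then use the constants 0 and 1 as arguments. To see this, take new variables $z_0,z_1$ and add $k+1$ copies of $R(z_{t_1},\dots,z_{t_r})$ for all $R\in\Gamma$ and $t\in R$. These constraints allow $(z_0,z_1)=(0,1)$ and exclude $z_0=z_1$. They allow $(1,0)$ only if all relations are closed under complementation, and then we may complement the whole assignment.

Substituting constants into a relation that is not 0-valid, and identifying the remaining coordinates, yields the constraint $(x=1)$. Likewise we get $(x=0)$.

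A *gadget* is a formula with constants and designated terminal variables, whose constraints are either *soft* or *crisp*. Its cost at an assignment of the terminals is the least number of violated soft constraints, over all extensions that satisfy the crisp ones. In a final instance, crisp constraints are repeated $k+1$ times, and crisp equalities are realized by identifying variables.

A relation is *definable* if it is the set of zero-cost terminal assignments of a crisp gadget. We write NAND for $\neg(x\wedge y)$. We use two facts.

- **(F1)** If Γ is not bijunctive, not IHS-B− and not IHS-B+, then $(x\wedge y\to z)$, its dual, or $(x\oplus y\oplus z=0)$ is definable. This follows from Post's lattice; see [2].
- **(F2)** Let $R$ be IHS-B− and let $F$ be a minimal set of coordinates that are never all 1. Then the projection of $R$ to $F$ is the negative clause on $F$, since it contains all tuples with a single zero and is closed under $\wedge$. Substituting ones gives the shorter negative clauses.

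**Parameterized complexity.** A *polynomial compression* maps an instance in polynomial time to an equivalent instance of some fixed language, of size $k^{O(1)}$. It is a *polynomial kernelization* if that language is the problem itself.

A *cross-composition of cost $f(t)$* takes $t$ instances of size at most $n$ that agree under a polynomial equivalence relation. In polynomial time it returns an instance equivalent to their OR, with parameter $f(t)n^{O(1)}$. Applying [1, Theorem 3.8] for every exponent gives the following.

**Theorem 2 ([1]).** *A cross-composition of cost $t^{o(1)}$ from an NP-hard language rules out polynomial compressions unless NP ⊆ coNP/poly.*

We call Γ *incompressible* if Min SAT(Γ) has no polynomial compression unless NP ⊆ coNP/poly.

## 3 Min SAT for an implication bundled with a 2-clause resp. a unit clause

### 3.1 Lower bound for a bundled 2-clause

A gadget *implements* $A\subseteq\{0,1\}^s$ *at price* $c$ if its cost is $c$ on $A$ and larger elsewhere.

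**Lemma 3.** *Suppose that for every nonempty $A\subseteq\{0,1\}^s$ we can compute, in time $2^{O(s)}$, an implementation and its price, and that this price is $2^{o(s)}$. Then Γ is incompressible.*

*Proof.* Take $t=2^s$ instances $\varphi_j$ of 3-SAT on the same $n$ variables, indexed by $j\in\{0,1\}^s$. Add $s$ address variables. For each of the $O(n^3)$ possible clauses $C$, implement the relation "$C\notin\varphi_j$ or $C$ is satisfied" on the address $j$ and the variables of $C$. Let $k$ be the sum of the prices, so $k=O(n^3)\,t^{o(1)}$. Cost $k$ is attainable exactly when some $\varphi_j$ is satisfiable. Apply Theorem 2. ∎

**Definition 4.** Let $\delta\in\{0,1\}$.

- A *switch with default $\delta$* is a gadget with terminals $(P,Q,I,O)$ whose cost is

  - (S1) zero at $(0,0,0,\delta)$, $(1,0,0,\delta)$, $(0,1,0,\delta)$ and $(0,0,1,1-\delta)$;
  - (S2) at most 1 at $(1,1,1,\delta)$;
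  - (S3) at least 1 if $P=Q=1$, and at least 1 if $I=1$ and $O=\delta$.

  *(A signal at $I$ is passed to $O$. If both controls are on, we pay anyway and may stop it.)*

- An *$s$-decoder with default $\delta$ and price $c$* is a gadget whose terminals are an address $x\in\{0,1\}^s$ and outputs $y_u$ for $u\in\{0,1\}^s$. Its cost is always at least $c$, and at least $c+1$ if $y_x=\delta$. The cost equals $c$ if $y_x$ is the only output different from $\delta$.

  *(The addressed output is forced on, while all others may rest.)*

Decoders have default 0 unless stated otherwise. Fixing address bits gives decoders for shorter addresses at the same price. Fixing $y_u=0$ for all $u\notin A$ implements $A$.

If Γ has a switch, then NAND is definable: make the switch crisp and fix $I=0$, $O=\delta$. This gives a *basic $s$-decoder*. For each address bit $x_i$, add a variable $\bar x_i$, a crisp NAND between the two, and soft constraints $x_i=1$ and $\bar x_i=1$. Add soft constraints $y_u=1$ and crisp NANDs between all pairs of outputs. Finally, join $y_u$ by a crisp NAND to $x_i$ if $u_i=0$, and to $\bar x_i$ otherwise. The price is $s+2^s-1$, and it is attained only when $y$ is the indicator vector of $x$.

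**Lemma 5.** *Let Γ have a switch with default $\delta$. Let $D$ be an $s$-decoder of price $c$ and $D'$ an $(h+1)$-decoder of price $c'\ge1$, where $h\le s\le2h$. For every $f\ge1$ we can build an $(s+f)$-decoder with default $\delta$, price at most $c+5\cdot4^fc'$, and size at most $|D|+2\cdot4^f|D'|+2^{O(s+f)}$.*

*Proof.* Write the address as $(x,z)$ with $x\in\{0,1\}^s$ and $z\in\{0,1\}^f$. For $u\in\{0,1\}^s$, let $u'$ and $u''$ be its first and last $h$ bits. Together they determine $u$. The gadget has four parts.

1. A copy of $D$ with address $x$ and outputs $I_u$.
2. A basic $f$-decoder with address $z$ and outputs $y_i$.
3. For each $i\in\{0,1\}^f$, two copies of $D'$ with addresses $(x',y_i)$ and $(x'',y_i)$. Their outputs of index $(v,0)$ are called $P_{v,i}$ and $Q_{v,i}$, respectively.
4. For all $u$ and $i$, a switch on $(P_{u',i},Q_{u'',i},I_u,O_{u,i})$.

The new outputs are the $O_{u,i}$. Repeat every soft constraint of parts 2 and 3 exactly $2^f$ times. We show that the price is

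$$c^*=c+2^f\bigl(f+2^f-1+2^{f+1}c'\bigr)+(2^f-1).$$

Give every decoder its intended outputs, and let only $O_{x,z}$ differ from $\delta$. The $2^f-1$ switches $(x,i)$ with $i\ne z$ are in the state of (S2). All other switches are in a state of (S1). So the cost is at most $c^*$.

Now consider any assignment. If a decoder in part 2 or 3 exceeds its price, it does so by at least $2^f$, and the total is at least $c^*+1$. Otherwise $y$ is the indicator vector of $z$, and $P_{x',i}=Q_{x'',i}=1$ for all $i\ne z$. By (S3) the switches $(x,i)$ with $i\neq z$ cost at least $2^f-1$ together, so the total is at least $c^*$.

Suppose in addition that $O_{x,z}=\delta$. If $I_x=0$, then $D$ exceeds its price. If $I_x=1$, then the switch $(x,z)$ costs at least 1. Either way the total exceeds $c^*$. ∎

**Theorem 6.** *Let Γ have a switch with default $\delta$. If $\delta=1$, assume also that $s$-decoders with default 1 can be efficiently converted to default 0, multiplying price and size by $O(s)$. Then Γ is incompressible. In particular, $\Gamma_2$ is incompressible.*

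*Proof.* Let $D'$ be an $(h+1)$-decoder of price $c'$. Start with $D=D'$ and apply Lemma 5 repeatedly, keeping $D'$ fixed and converting to default 0 after each step. At most $\lceil\sqrt h\rceil$ steps with $f\le\lceil\sqrt h\rceil$ produce a $2h$-decoder. A step changes the price from $c$ to at most $O(h)(c+5\cdot4^fc')$. Hence the result has price $2^{O(\sqrt h\log h)}c'$. In the same way, its size is $2^{O(\sqrt h\log h)}|D'|+2^{O(h)}$.

Begin with the basic 3-decoder and use $h=2^i+1$ for $i=0,1,\dots$. This takes the address length from $2^i+2$ to $2^{i+1}+2$. The exponents grow geometrically, so for every $s$ we obtain an $s$-decoder of price $2^{O(\sqrt s\log s)}$ in time $2^{O(s)}$. Lemma 3 applies.

The relation $\neg(P\wedge Q)\wedge(I\to O)$ of $\Gamma_2$ is itself a switch with default 0. ∎

### 3.2 Polynomial kernel for a bundled unit clause

The relation $\neg p\wedge(a\to b)$ is a 0-gate with $A=\{a,p\}$, $B=\{b\}$ and $N=\{x:x_p=0\}$. We treat all 0-gates at once.

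A *network* is a loopless digraph with designated *roots* that have no incoming arcs. For a vertex set $W$, let $\operatorname{rk}(W)$ be the maximum number of vertex-disjoint paths from roots to $W$. This is the rank function of a matroid, called a gammoid. By Menger's theorem, $\operatorname{rk}(W)$ is also the minimum size of a vertex set meeting all such paths.

**Proposition 7** (proved in Section 6). *Fix $r$. We are given networks $D_1,\dots,D_r$ with at most $\rho$ roots each, an integer $k$ in unary, and a list of items, each a subset of $V(D_1)\times\dots\times V(D_r)$. In deterministic polynomial time we can mark at most $(k+1)(2\rho)^r$ items so that the following holds for all $W_i\subseteq V(D_i)$.*

*If an unmarked item contains a tuple $u$ with $\operatorname{rk}(W_i\cup\{u_i\})>\operatorname{rk}(W_i)$ for all $i$, then at least $k+1$ marked items contain a tuple $v$ with $v_i\notin W_i$ for all $i$.*

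A *gate instance* consists of a budget $k$, a set $T$ of terminal variables, arbitrary constraints on $T$, and 0-gates. All arities are bounded by a constant $r$. We may assume that $k$ is at most the number of constraints. We identify an assignment with its set $U$ of true variables.

Let a gate $c$ be given by $A_c,B_c,N_c$. Adding to $N_c$ all tuples with $x_{A_c}=0$ and $x_{B_c}\ne1$ keeps it down-closed and does not change the gate. After this, $c$ is the conjunction of $N_c$ and its *link* "$x_{A_c}=0$ or $x_{B_c}=1$". A link is itself a gate. By definition,

$$A_c\cap U=\emptyset\ \text{ and }\ B_c\not\subseteq U\quad\Longrightarrow\quad U\text{ satisfies }c.\tag{1}$$

The network $D(T)$ has $k+1$ *twins* $v^1,\dots,v^{k+1}$ for each variable $v$, and one vertex for each gate. There are arcs from all twins of variables in $A_c$ to $c$, and from $c$ to all twins of variables in $B_c$. Each terminal has $k+1$ roots of its own, with arcs to all its twins.

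**Lemma 8.** *Let $U$ violate at most $k$ gates. Suppose that every $U'\subsetneq U$ with $U'\cap T=U\cap T$ violates more gates than $U$. Then there is a vertex set $W$ of $D(T)$ such that $v^1\in W$ for all $v\notin U$, and $\operatorname{rk}(W\cup\{v^1\})>\operatorname{rk}(W)$ for all $v\in U$.*

*Proof.* Let $Z$ be the set of gates whose link is violated by $U$. Let $Y$ contain the roots of the terminals outside $U$. Let $W$ consist of $Y$ and all twins of variables outside $U$. Every path from a root to $W$ meets $Y\cup Z$.

Suppose that $v^1$ does not raise the rank of $W$ for some $v\in U$. By symmetry no twin of $v$ does, so adding all of them does not raise it either. Hence some set of size at most $|Y|+|Z|$ separates the roots from $W$ and from the twins of $v$. This set contains $Y$. Call the rest $Z'$, so $|Z'|\le|Z|\le k$.

Let $U'$ consist of the variables that have a twin reachable from a root after deleting $Y\cup Z'$. Then $U'\subseteq U\setminus\{v\}$. Since $Z'$ cannot contain all twins of a variable or all roots of a terminal, we have $U'\cap T=U\cap T$. For the same reason, $U'$ satisfies the link of every gate outside $Z'$.

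Let $c\notin Z'$ be violated by $U'$. Then $U'$ violates $N_c$, and so does $U$. Moreover $c\notin Z$. Otherwise $B_c\not\subseteq U'$, the link gives $A_c\cap U'=\emptyset$, and $c$ is satisfied by (1).

Thus every gate violated by $U'$ is in $Z'$, or is violated by $U$ and is outside $Z$. So $U'$ violates no more gates than $U$, a contradiction. ∎

**Theorem 9.** *Gate instances can be compressed in deterministic polynomial time into a language in NP, to size polynomial in $k$, $|T|$ and the number of terminal constraints.*

*Proof.* Apply Proposition 7 to $r$ copies of $D(T)$, with one item for each gate $c$. Its tuples are the minimal variable sets violating $N_c$, written with first twins and padded to length $r$ by repetition. These sets are nonempty because every gate is 0-valid.

**Reduction Rule 1.** *Replace every unmarked gate by its link.*

The rule increases no cost and does not change $D(T)$. Conversely, let $U$ be inclusion-minimal among the assignments of cost at most $k$ in the new instance. Take $W$ from Lemma 8. If $U$ violated the old $N_c$ of an unmarked gate, then by Proposition 7 it would violate $k+1$ marked gates. So $U$ has the same cost in the old instance, and the rule is safe.

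Now add the variables of the marked gates to $T$ and regard these gates as terminal constraints. All remaining gates are links. To *freeze* a link is to replace it by $k+1$ frozen copies.

Complementing all variables exchanges $A_c$ and $B_c$ in every link. Let $D^*(T)$ be the network of this complemented instance. Apply Proposition 7 to $D(T)$ and $D^*(T)$, with the item $\{(a^1,b^1):a\in A_c,\ b\in B_c\}$ for each unfrozen link $c$.

**Reduction Rule 2.** *If an unfrozen link $c$ is unmarked, freeze it and recompute the marking.*

The rule decreases no cost. Conversely, fix the values on $T$ of an assignment of cost at most $k$. Among their cheapest extensions, choose a minimal one $U^-$ and a maximal one $U^+\supseteq U^-$. Lemma 8 applies to $U^-$ in $D(T)$ and to the complement of $U^+$ in $D^*(T)$.

Suppose that both violate $c$. Then $A_c$ meets $U^-$ and $B_c\not\subseteq U^+$. By Proposition 7 the same holds for $k+1$ marked links. All of these are violated by $U^-$, which is impossible. So $U^-$ or $U^+$ satisfies $c$, and the rule is safe.

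At the end, $O(k^3|T|^2)$ links are unfrozen. Let $T'$ consist of $T$ and their variables. The frozen links are crisp implications. Replace them by all implications within $T'$ that follow by transitivity, and delete the variables outside $T'$. A feasible assignment of $T'$ extends again by setting exactly the implied variables to 1. The result has the required size, and its solutions can be checked in polynomial time. ∎

For $\Gamma_1$, add one terminal $\top$ with $k+1$ constraints $\top=1$, and write $(x=1)$ as the link $\top\to x$. Theorem 9 and a Karp reduction back to Min SAT($\Gamma_1$) give a polynomial kernel.

## 4 Min SAT for an arbitrary finite language

**Definition 10.** Let $R$ be a relation.

- A *control pair* of $R$ consists of a set $C$ of at least two literals and a pair $(\alpha,\omega)$ of literals, all on distinct coordinates, such that

  - no tuple of $R$ satisfies all of $C$, and none satisfies both $\alpha$ and $\omega$;
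  - for each $\ell\in C$, some tuple satisfies $\omega$ and all of $C\setminus\{\ell\}$;
  - some tuple satisfies $\alpha$.

  *(Making all of $C$ true pays for the conflict between $\alpha$ and $\omega$.)*

- $R$ is a *relay* if it has a coordinate $e$ that is constantly 1 and an arc $a\to b$.

  *(Giving up $e$ pays for cutting the arc.)*

A soft relay with terminals $(e,a,b)$ costs 0 at $(1,0,0)$ and at $(1,1,1)$. It costs 1 if $e=0$ or $(a,b)=(1,0)$.

**Example 11.** The Coupled Min-Cut relation $(a=b)\wedge(c=d)\wedge\neg(a\wedge c)$ has the control pair $C=\{a,\neg b\}$, $(\alpha,\omega)=(c,\neg d)$. Lemma 13 and Theorem 6 will show that this problem is incompressible.

The relay $e\wedge(a\to b)$ is a junction, with disjunctions $a\vee\neg e$ and $\neg b\vee\neg e$. The relation $\neg(p\wedge q)\wedge\neg(u\wedge v)$ is a 0-gate. So each belongs to a family with polynomial kernels. Together they form an incompressible language, by Item 1(d) below.

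**Theorem 12.** *Let Γ be neither 0-valid nor 1-valid.*

1. *If none of Cases 2–4 of Theorem 1 applies, then one of the following holds, possibly after exchanging 0 and 1. Each makes Γ incompressible.*

   - *(a) The relation $(x\wedge y\to z)$ or $(x\oplus y\oplus z=0)$ is definable.*
   - *(b) Some gadget has the cost function of a relation that is both 0-valid and 1-valid, and this function is not submodular.*
   - *(c) Γ has a switch with default 0.*
   - *(d) Γ has a switch with default 1 and contains a relay.*

2. *Otherwise, Min SAT(Γ) has a deterministic polynomial kernelization.*

*Proof outline.* Item 1(c) gives incompressibility by Theorem 6. Lemmas 14–16 do the same for (d), (b) and (a). Lemmas 17 and 18 find control pairs in relations that lack the required form, and Lemma 13 turns control pairs into switches. Lemma 19 shows that the list is exhaustive. Item 2 is Lemma 20. Theorem 1 follows at once. ∎

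### 4.1 Extending the lower bound

**Lemma 13.** *Let $R\in\Gamma$ have a control pair, and let NAND be definable. Assume that implication is definable or that $R$ is IHS-B−. Then Γ has a switch. Its default is 0 if $\omega$ is negative and 1 if $\omega$ is positive.*

*Proof.* Take one soft constraint $R$ on fresh variables, and let $O$ be the variable of $\omega$. Fix $\ell_0\in C$. Attach $P$ to $\ell_0$, attach $Q$ to all other literals of $C$, and attach $I$ to $\alpha$.

A terminal $t$ is attached to a negative literal $\neg v$ by a crisp $\neg(t\wedge v)$. It is attached to a positive literal $v$ by a crisp $t\to v$ if implication is definable, and by $t=v$ otherwise. In all cases $t=1$ forces the literal, which gives (S3). Making all the literals true gives (S2).

The four states of (S1) require the literal sets $\{\omega\}$, $\{\omega,\ell_0\}$, $\{\omega\}\cup(C\setminus\{\ell_0\})$ and $\{\alpha\}$. Each is satisfied by a tuple of $R$, and such a tuple satisfies only one of $\alpha,\omega$. This proves (S1) if implication is definable.

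Otherwise $R$ is closed under $\wedge$, and we take the least tuple satisfying the required set. We must check that every positive $\ell\in C$ outside this set is false. In the first three states, our tuple lies below one that satisfies $\omega$ and $C\setminus\{\ell\}$, and there $\ell$ is false.

In the last state, suppose that $\ell$ is true. Then $\alpha$ implies $\ell$ in $R$. If $\alpha$ were negative, our tuple would be the least one of $R$ and $\ell$ would always be true, which it is not. So $\alpha$ is positive. The tuples of Definition 10 show that $(\alpha,\ell)$ takes the values $11$, $01$ and $00$. Thus implication is definable, a contradiction. ∎

**Lemma 14.** *Item 1(d) makes Γ incompressible.*

*Proof.* We provide the conversion required by Theorem 6. Let an $s$-decoder with default 1 and price $c$ be given. For $j=1,\dots,s$, use a copy as a $j$-decoder on the first $j$ bits of the address $x$. For $u\in\{0,1\}^j$, let $e_u$ be the output indexed by the *sibling* of $u$, that is, by $u$ with its last bit flipped.

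Add variables $y_u$ for all strings of length at most $s$, and fix the one for the empty string to 1. For each nonempty $u$, add a soft relay on $(e_u,y_{u^-},y_u)$, where $u^-$ is $u$ without its last bit. The new outputs are the $y_u$ with $|u|=s$.

Give the decoders their intended outputs and set $y_u=1$ exactly for the prefixes of $x$. Only the relays of the siblings of these prefixes are violated. The cost is $s(c+1)$.

Conversely, let $u$ be the sibling of the prefix of length $j$. If $e_u=1$, the $j$th decoder exceeds its price. If $e_u=0$, the relay of $u$ is violated. This accounts for cost $s(c+1)$. If $y_x=0$, then the relay of some prefix of $x$ is violated as well. ∎

The next proof combines two known devices: the Max Cut gadget of a non-submodular function [14], and the composition of cut instances in series [5].

**Lemma 15.** *Item 1(b) makes Γ incompressible.*

*Proof.* Let $f$ be the cost function. Since it is not submodular, fixing all but two of its coordinates suitably gives a function $h$ with

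$$\mu=h(0,0)+h(1,1)-h(0,1)-h(1,0)>0.$$

Take a tuple $z$ with $f(z)=1$. Replacing its ones by a variable $x$ gives cost $x$, and replacing its zeros gives cost $1-x$. We have

$$h(x,y)+h(y,x)=2h(0,0)+\bigl(h(1,1)-h(0,0)\bigr)(x+y)-\mu[x\ne y].$$

Cancel the linear term with the unary costs. This yields $\gamma-\mu[x\ne y]$ for a constant $\gamma$.

Take $t$ instances of Max Cut, each with $m$ edges and target $\ell\le m$. Encode instance $j$ on fresh variables with one such gadget per edge. Where the constants 1 and 0 occur as arguments of $f$ in this block, replace them by $s_{j-1}$ and $s_j$, respectively. Fix $s_0=1$ and $s_t=0$, and let $k=\gamma m-\mu\ell$.

A block with $s_{j-1}=s_j$ can be satisfied completely. Every assignment has a block with $(s_{j-1},s_j)=(1,0)$, and any block can be made the only one with $s_{j-1}\neq s_j$. Such a block admits cost at most $k$ exactly when its Max Cut instance is positive. Apply Theorem 2. ∎

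**Lemma 16.** *Item 1(a) makes Γ incompressible.*

*Proof.* We implement any nonempty $A\subseteq\{0,1\}^s$ and apply Lemma 3.

Chains of $(x\wedge y\to z)$ define negative clauses of any length. Create complements $\bar x_i$ as in the basic decoder, and exclude each tuple outside $A$ by a crisp negative clause. The price is $s$.

Chains of $(x\oplus y\oplus z=0)$ define all linear equations over GF(2). Take variables $y_a$ for $a\in A$ with soft constraints $y_a=0$. Add the crisp equations $\sum_a y_a=1$ and $x_i=\sum_a a_iy_a$. The price is 1. ∎

A 1-valid 0-gate is a link, and a link is a junction with two disjunctions. Also, $R$ is a junction whenever $R^\circ$ is: add each literal that is always false twice, as a disjunction of its own. We use both remarks below.

**Lemma 17.** *Let $R$ be IHS-B−.*

1. *If $R^\circ$ is not a 0-gate, then $R$ has a control pair with negative $\omega$. If in addition $R^\circ$ is 1-valid, then its cost function is not submodular.*
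2. *If $R^\circ$ is a 0-gate, then $R$ is a 0-gate, a 0-source or a relay.*

*Proof.* The relation $R^\circ$ is 0-valid. It consists of those tuples of its downward closure $N$ that satisfy all arcs. Let $A$ and $B$ be the sets of tails and heads of arcs.

Suppose first that there are arcs $a\to b$ and $c\to d$ such that $a\to d$ is not valid. By transitivity the four coordinates are distinct. Then $C=\{a,\neg b\}$ and $(\alpha,\omega)=(c,\neg d)$ form a control pair. Choose $x\in R^\circ$ with $x_a=1$ and $x_d=0$, so $x_c=0$. Let $y$ be the indicator vector of $\{a,c\}$. Neither $x\wedge y$ nor $x\vee y$ is in $R^\circ$, so submodularity fails.

Otherwise $R^\circ=\{x\in N: x_A=0\text{ or }x_B=1\}$. This is a 0-gate unless some $x\notin N$ has $x_A=0$ and $x_b=0$ for an arc $a\to b$. In that case $R^\circ$ is not 1-valid. Let $F$ be the support of a minimal such $x$. Then $|F|\ge2$, it avoids $A$ and $b$, and the indicator vectors of its proper subsets lie in $R^\circ$. So the positive literals of $F$ and $(a,\neg b)$ form a control pair. This proves Item 1.

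For Item 2, suppose that $R$ has no coordinate that is constantly 1. Add the constant coordinates to the set $A$ of the gate $R^\circ$ and require them to be 0 in its set $N$. This shows that $R$ is a 0-gate. If $R$ has such a coordinate and an arc, it is a relay. If it has no arc, it is a 0-source. ∎

**Lemma 18.** *Every bijunctive relation that is not a junction has a control pair.*

*Proof.* We may assume that there are no constant coordinates. Call two literals *adjacent* if no tuple satisfies both. Let $L$ be the set of literals that are adjacent to a literal on another coordinate. If the graph on $L$ were complete multipartite, the relation would be the junction with one disjunction per part.

Hence there are adjacent $p,q\in L$ and some $\omega\in L$ adjacent to neither. Let $\alpha$ be a neighbor of $\omega$ on another coordinate. Then $\alpha\notin\{p,q\}$.

Suppose that $q\ne\neg p$. Complementary literals are adjacent, so $\omega$ lies on a third coordinate. If $\alpha=\neg p$, then $\omega$ implies $p$ and is adjacent to $q$, which is false. Likewise $\alpha\ne\neg q$. So $\{p,q\}$ and $(\alpha,\omega)$ form a control pair.

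Suppose that $q=\neg p$. A tuple satisfying $\alpha$ satisfies $p$ or $q$, say $p$. Then $p$ is adjacent to neither of the adjacent literals $\alpha,\omega$. The previous case applies to these three. ∎

**Lemma 19.** *If none of Cases 2–4 of Theorem 1 applies, then one of Items 1(a)–(d) holds.*

*Proof.* By (F1), we may assume up to symmetry that Γ is IHS-B−, or that it is bijunctive and neither IHS-B− nor IHS-B+.

*Γ is IHS-B−.* Suppose that $R^\circ$ is not a 0-gate for some $R\in\Gamma$. If $R^\circ$ is 1-valid, Lemma 17 gives (b). Otherwise NAND is definable by (F2), and Lemmas 17 and 13 give (c).

So let every $R^\circ$ be a 0-gate. Since Case 3 fails, Γ contains a relay by Lemma 17. If Γ is not bijunctive, (F2) defines $\neg(P\wedge Q\wedge e)$. This crisp clause and a soft relay on $(e,I,O)$ form a switch with default 0, which is (c).

If Γ is bijunctive, take $R\in\Gamma$ that is not a junction. The gate $R^\circ$ is then not 1-valid, so NAND is definable. Lemmas 18 and 13 give a switch, and we have (c) or (d).

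*Γ is bijunctive, but neither IHS-B− nor IHS-B+.* Some relation has a valid positive 2-clause on nonconstant coordinates, and some relation has a negative one. The two projections intersect in $(x\ne y)$, which is therefore definable. Take $R\in\Gamma$ that is not a junction.

If some binary relation with three tuples is definable, then so are NAND and implication. Lemmas 18 and 13 give a switch. A crisp inequality at its output makes the default 0, if necessary. This is (c).

Otherwise $R^\circ$ is a conjunction of equalities and inequalities. Using crisp inequalities, complement the coordinates on which a fixed tuple of $R^\circ$ is 1. The result is a conjunction of equalities, so it is 0-valid, 1-valid and IHS-B−. It is not a junction, and hence not a 0-gate. Lemma 17 gives (b). ∎

### 4.2 Extending the upper bound

**Lemma 20.** *In Cases 2–4 of Theorem 1, Min SAT(Γ) has a deterministic polynomial kernelization.*

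*Proof.* The problem is in P or NP-complete [14]. So it suffices to compress it into a language in NP, for which we use Theorem 9.

In Case 3, add a terminal $\top$ with $k+1$ constraints $\top=1$. Each 0-source becomes a 0-gate with $A=\{\top\}$. Case 4 is symmetric.

In Case 2, each constraint is a conjunction of $O(1)$ clauses with at most two literals. A positive instance of size $n$ therefore gives a 2-CNF formula that is satisfiable after deleting $O(k)$ clauses. If $n>2^k$, the $2^{O(k)}n^{O(1)}$-time algorithm for Almost 2-SAT [21] runs in polynomial time. Otherwise the polylogarithmic approximation for this problem [16] has ratio $k^{O(1)}$. So we can either reject or find an assignment violating $k^{O(1)}$ constraints.

Complement variables so that this assignment is all-zero. The constraints remain junctions. Make the violated ones terminal constraints, and their variables terminals.

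In each other junction, at most one disjunction contains negative literals. Let $B$ be the set of negated variables and $A$ the set of variables in the other disjunctions. Let $N$ say that at most one disjunction contains a true positive literal. The junction is the 0-gate given by $A,B,N$. Thus we have a gate instance. ∎

## 5 Min SAT with weights

In Weighted Min SAT(Γ) [15], constraints have positive integer weights. We must violate at most $k$ constraints, of total weight at most a given $W$. The parameter is still $k$. Languages that are 0-valid or 1-valid remain trivial.

**Theorem 21.** *Let Γ be neither 0-valid nor 1-valid. Weighted Min SAT(Γ) has a polynomial kernelization if Γ consists of 0-sources or consists of 1-sources. Otherwise it has no polynomial compression unless NP ⊆ coNP/poly.*

*Proof.* A set of 0-sources is satisfiable exactly when the union of its sets $B$ is a satisfying assignment. Hence its minimal unsatisfiable subsets have at most $r+1$ members, where $r$ is the largest arity. So we have a weighted hitting set problem and can proceed as in [7]. The sunflower lemma yields $O(k^{r+1})$ unsatisfiable subsets with the same hitting sets of size at most $k$. Delete the constraints that lie in none of them. The Frank–Tardos theorem [8] replaces the weights and $W$ by numbers with $k^{O(1)}$ bits, preserving positivity and all comparisons of subset weights with $W$.

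For the lower bound, (F1) and Lemma 16 let us assume that Γ is bijunctive, IHS-B− or IHS-B+. We need a gadget with one soft constraint that costs 0 at $00$ and $11$, costs 1 at $10$, and costs at most 1 at $01$. Any arc provides one. If there is no arc, then Γ is neither IHS-B− nor IHS-B+, as it would otherwise consist of sources. We then take the negative 2-clause from the proof of Lemma 19 and complement one coordinate by a crisp inequality.

Two opposite copies of the gadget act as an undirected edge, whose cutting violates a fixed number $\lambda\in\{1,2\}$ of constraints. We count in edges and multiply both budgets by $\lambda$ at the end.

Take a Minimum Bisection instance with $n$ vertices, $m$ edges and target $\ell\le m$. Let $k=(m+3)n/2+\ell$ and $W=k+(k+1)n/2$. The original edges get weight 1. Join each vertex to a new vertex $s$ by $m+2$ edges of weight 1, and to a new vertex $s'$ by one edge of weight $k+2$.

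Consider a cut between $s$ and $s'$ with $j$ original vertices on the side of $s$. The bound $k$ forces $j\ge n/2$, and the bound $W$ forces $j\le n/2$. For $j=n/2$, both bounds hold exactly when at most $\ell$ original edges are cut. Compose instances with equal $n,m,\ell$ in series, as in Lemma 15. ∎

## 6 Proof of Proposition 7

With randomization, the proposition follows from the method of [20]. Koana and Kumabe [17] derandomized that method by representing gammoids approximately with subspaces. We include a short proof of the form we need and claim no novelty for it. Counting zeros of a Wronskian is the argument behind explicit subspace designs [10] and the matching criterion of [4]. The equations below come from the classical duality between gammoids and transversal matroids [9].

**Subspaces for one network.** Let the vertices be $1,\dots,n$, let $\rho'\le\rho$ be the number of roots, and let $d\ge4n^2$. Consider tuples $f=(f_v)$ of rational functions, where $f_v$ is a $\mathbb Q$-linear combination of $(z-v)^{-1},\dots,(z-v)^{-d}$. Put

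$$g_v=f_v+\sum_{u\to v}f_u.$$

The summands have distinct poles, so $g_v\ne0$ whenever one of them is nonzero. Call $v$ *critical* for $f$ if $g_v$ is nonzero and has a zero of order at least $d+2n$ at $-v$.

**Claim 22.** *A tuple with $m\ge1$ nonzero entries has fewer than $m$ critical vertices.*

*Proof.* The nonzero entries are linearly independent, so their Wronskian is nonzero. It has at most $m$ poles, each of order less than $d+n$, and it vanishes at infinity. So it has fewer than $m(d+n)$ finite zeros, counted with multiplicity. If $v$ is critical, a column operation turns one column into that of $g_v$. Hence the Wronskian has a zero of order at least $d+2n-(m-1)>d+n$ at $-v$. ∎

Let $\mathcal S$ be the space of tuples for which $g_v$ vanishes to order at least $d+2n$ at $-v$, for every non-root $v$. Counting equations gives $\dim\mathcal S\ge\rho'd-2n^2$. For a vertex set $W$, let $E_W\subseteq\mathcal S^*$ be spanned by the coefficient functionals of the entries $f_w$ with $w\in W$.

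**Claim 23.** *We have $\dim\mathcal S\le\rho' d$ and $d\operatorname{rk}(W)-2n^2\le\dim E_W\le d\operatorname{rk}(W)$.*

*Proof.* Take $\operatorname{rk}(W)$ disjoint paths from roots to $W$, and add the unused roots as trivial paths. Let $J$ be the set of the $\rho'$ end vertices. Map each $u\notin J$ to its successor if it lies on a path, and to itself otherwise. This is an injection into the non-roots.

If $f\in\mathcal S$ is zero on $J$, the injection maps the support of $f$ to critical vertices. So $f=0$ by Claim 22. Thus the projection of $\mathcal S$ to $J$ is injective, and $\dim\mathcal S\le\rho'd$. Dropping the entries of the $\rho'-\operatorname{rk}(W)$ added roots gives the lower bound.

For the upper bound, let $Z$ be a minimum separator between the roots and $W$. Let $X$ contain the vertices outside $Z$ that are unreachable from the roots after deleting $Z$. Then $X$ has no roots, and all its in-neighbors lie in $X\cup Z$.

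Suppose that $f\in\mathcal S$ is zero on $Z$, and replace its entries outside $X$ by zero. This leaves $g_v$ unchanged for $v\in X$, so every vertex in the remaining support is critical. By Claim 22, $f$ is zero on $X$, and hence on $W$. Thus $E_W\subseteq E_Z$, which has dimension at most $d|Z|$. ∎

Consequently, if $u$ raises the rank of $W$, then the image of $E_{\{u\}}$ in $\mathcal S^*/E_W$ has dimension at least $d-2n^2\ge d/2$.

**Marking.** Construct these spaces for $D_1,\dots,D_r$ with $d=4n^2$, where $n$ is the largest number of vertices. To an item, assign the sum of the spaces $E_{\{u_1\}}\otimes\dots\otimes E_{\{u_r\}}$ over its tuples $u$. The ambient space has dimension at most $(\rho d)^r$.

Perform $k+1$ rounds. In each round, scan the items that are still unmarked. Mark an item if its space raises the dimension spanned by this round's marked items by at least $(d/2)^r$. A round marks at most $(2\rho)^r$ items. All matrices have polynomial dimensions and rational entries of polynomial length, so this takes polynomial time.

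Suppose that an item remains unmarked and has a tuple that raises the rank of every $W_i$. The image of its space in $\bigotimes_i(\mathcal S_i^*/E_{W_i})$ has dimension at least $(d/2)^r$. An item all of whose tuples $v$ have $v_i\in W_i$ for some $i$ has image zero. If a round marked only such items, it would also have marked ours. So every round marks an item of the required kind. ∎

## 7 Conclusion

Assuming NP ⊄ coNP/poly, we have determined for every finite Boolean language whether Min SAT has a polynomial kernel, with and without weights. We did not optimize the exponents of the kernels.

The compositions obtained from switches have cost $t^{o(1)}$ rather than polylogarithmic cost. They leave open whether languages such as $\Gamma_2$ have kernels of quasi-polynomial size. Larger domains are also outside our classification. For domain size three, Kim et al. [15] single out Skew Multicut with two terminal pairs and Unique Label Cover as the difficult cases.
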